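\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Strong stability does not imply semigroup stability \\
for difference schemes with an edge or with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finite difference approximations of hyperbolic boundary value problems that are $\ell^2$ stable in the whole space and satisfy the strong stability estimate of Gustafsson, Kreiss and Sundstr\"om. We show that such schemes can amplify their initial data without bound. Our first example is a one-step scheme with constant coefficients in a three-dimensional quarter space, whose powers grow at least like a positive power of $n$. The second one is posed on the half-line and has $C^\infty$ coefficients. Both are consistent with a transport equation with Dirichlet inflow conditions. The long-standing question whether strong stability implies power boundedness therefore has a negative answer in each of these two settings.
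\end{abstract}
\bigskip

We write $\U:=\{z\in\C,\ |z|>1\}$ and $\N^*:=\{1,2,\dots\}$. The symbol $\|\cdot\|$ denotes the unweighted $\ell^2$ norm and the associated operator norm. The forward and backward differences are $(D_i^\pm U)_j:=\pm(U_{j\pm e_i}-U_j)$. Given $\Omega\subset\Z^d$, we let $E:\ell^2(\Omega)\to\ell^2(\Z^d)$ be the extension by zero, and $L^\flat:=E^*LE$ be the truncation to $\Omega$ of an operator $L$ on $\Z^d$. For $J\in\N^*$, $\Pi_J$ is the multiplication by the indicator function of those points of $\Omega$ that lie within distance $J$ of $\Z^d\setminus\Omega$. The letters $C,c$ stand for positive constants whose value may change at each occurrence. They never depend on the parameters $h,\eps,\delta,z,n$ used below, and we write $C_J$ when they depend on $J$.

\section{Introduction}

There are two classical ways of saying that a difference scheme with boundary conditions is stable. \emph{Semigroup stability} means that the $\ell^2$ norm of the solution is controlled at each time by that of the initial data. \emph{Strong stability}, introduced in \cite{GKS} and studied in several dimensions in \cite{Michelson}, concerns zero initial data. It controls weighted space-time norms of the solution and of its trace by the interior and boundary source terms. The first notion is the one needed in the Lax--Richtmyer theory, while the second is the one that normal mode analysis delivers. Strong stability contains the Kreiss resolvent condition
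\begin{equation}\label{kreiss}
\sup_{z\in\U}\,(|z|-1)\,\|(z-T)^{-1}\|<+\infty
\end{equation}
for the evolution operator $T$, but \eqref{kreiss} alone does not bound the powers of a general operator \cite{SW}.

Whether strong stability implies semigroup stability has been discussed since \cite[Section 4]{Trefethen} and \cite{KW}. The expected positive answer is called the \emph{uniform power boundedness conjecture} in \cite{C1}. It was proved for one-step scalar schemes on the half-line in \cite{Wu}, and in \cite{CG} for one-step schemes in a half-space that do not increase the $\ell^2(\Z^d)$ norm. Scalar multistep schemes whose dispersion relation has simple roots are covered in \cite{C2}. The last two results were extended to the quarter space in \cite{Benoit}. For the corresponding theorems on partial differential equations, see \cite{Rauch,Audiard,Metivier}. All these discrete results impose some structure on the interior scheme, from which an energy inequality is derived. It has remained unclear whether such structure is really needed, or whether stability of the Cauchy problem is enough. To our knowledge, no counterexample was available in any geometry.

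We show here that stability of the Cauchy problem is not enough, either in the quarter space or for variable coefficients on the half-line. Our examples say nothing about the case of constant coefficients in a half-space, which is the setting of \cite{C1}.

\subsection{The framework}

We approximate $N$ uncoupled copies of one of the transport equations
\begin{align}
\partial_tu+\partial_{x_1}u+\partial_{x_2}u&=0\,,\quad x_1>0\,,\ x_2>0\,,\ x_3\in\R\,,\label{pde3}\\
\partial_tu+\partial_xu&=0\,,\quad x>0\,.\label{pde1}
\end{align}
The whole boundary is noncharacteristic and of inflow type, so $u$ is prescribed there. The grid is $\Omega:=\N^*\times\N^*\times\Z$ for \eqref{pde3} and $\Omega:=\N^*$ for \eqref{pde1}. The space step is $h\in(0,1]$ and the time step is $\Delta t=\tau h$, with $\tau>0$ fixed. We consider explicit schemes with $s+1$ steps and Dirichlet boundary conditions:
\begin{equation}\label{scheme}
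\begin{cases}
U_j^{n+1}=\sum_{\nu=0}^s(\cL_\nu U^{n-\nu})_j+\Delta t\,F_j^{n+1}\,,& j\in\Omega\,,\ n\ge s\,,\\
U_j^n=g_j^n\,,& j\notin\Omega\,,\ n\ge0\,.
\end{cases}
\end{equation}
Here $(\cL_\nu U)_j=\sum_{|l|\le r}A_{\nu,l}(jh,h)\,U_{j+l}$, and the $A_{\nu,l}$ are real $N\times N$ matrices that are $C^\infty$ on $\R^d\times[0,1]$ and bounded with all their derivatives. The scheme is \emph{consistent} if smooth solutions of the transport equation satisfy its first line, with $F=0$, up to $O(h^2)$. Norms of $U^n$ and $F^n$ are taken over $\Omega$.

\begin{definition}[Semigroup stability]
Let $\mathcal A(n,h)$ be the supremum of $\max_{l\le n}\|U^l\|$ over all solutions to \eqref{scheme} with $F=g=0$ and $\|U^0\|^2+\dots+\|U^s\|^2=1$. The scheme is semigroup stable if $\sup_{n,h}\mathcal A(n,h)<+\infty$. It is stable for the Cauchy problem if the same holds with $\Z^d$ in place of $\Omega$.
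\end{definition}

\begin{definition}[Strong stability \cite{GKS,C2}]
The scheme \eqref{scheme} is strongly stable if, for every $J$, there is a constant $C_J$ such that for all $\gamma>0$ and $h\in(0,1]$, the solutions that vanish for $n\le s$ satisfy
\begin{multline}\label{gks}
\sum_n\Delta t\,\e^{-2\gamma n\Delta t}\Big(\frac{\gamma\,h^d}{1+\gamma\Delta t}\,\|U^n\|^2+h^{d-1}\|\Pi_JU^n\|^2\Big)\\
\le C_J\sum_n\Delta t\,\e^{-2\gamma n\Delta t}\Big(\frac{(1+\gamma\Delta t)\,h^d}{\gamma}\,\|F^n\|^2+h^{d-1}\|g^n\|^2\Big)\,.
\end{multline}
\end{definition}

This is a demanding version of the definition: every $\gamma>0$ is allowed, and the trace is controlled on any fixed number of layers. We verify it on the resolvent. For an operator $R$ on $\ell^2(\Omega)$ and $\mu>0$, we set
$$
[R]_{\mu,J}:=\mu\,\|R\|+\mu^{1/2}\big(\|\Pi_JR\|+\|R\,\Pi_J\|\big)+\|\Pi_JR\,\Pi_J\|\,,
$$
which is nondecreasing in $\mu$ and $J$. The following standard fact is proved in Appendix \ref{app}.

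\begin{lemma}\label{lem:laplace}
Assume that $R(z):=(z-\sum_\nu z^{-\nu}\cL_\nu^\flat)^{-1}$ exists for all $z\in\U$ and that $[R(z)]_{|z|-1,J}\le C_J$ for all $J$. Then \eqref{scheme} is strongly stable.
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $0<\vartheta<1/18$. There exists a one-step scheme \eqref{scheme} with constant coefficients and $N=4$ that is consistent with \eqref{pde3}, stable for the Cauchy problem and strongly stable, and whose evolution operator $T=\cL_0^\flat$ satisfies
$$
\forall\,n\in\N\,,\quad\max_{l\le n}\|T^l\|\ge c\,n^{\vartheta}\,.
$$
\end{theorem}

In particular, the Kreiss matrix theorem does not extend to constant coefficient schemes in a quarter space, even if the trace estimates are added to \eqref{kreiss}.

\begin{theorem}\label{thm2}
There exists a two-step scheme \eqref{scheme} on the half-line, with $N=5$ and with $C^\infty$ coefficients that are constant for large $|x|$, that is consistent with \eqref{pde1}, stable for the Cauchy problem and strongly stable, and such that
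$$
\forall\,t>0\,,\quad\lim_{h\to0}\mathcal A\big(\lfloor t/\Delta t\rfloor,h\big)=+\infty\,.
$$
\end{theorem}

In both cases the amplification is unbounded on every fixed time interval as $h\to0$, so allowing a factor $\e^{Cn\Delta t}$ in the semigroup estimate would not help. In both cases it is carried by parasitic modes.

In Theorem \ref{thm1}, a wave bounces between the two faces and gains energy at each reflection. This is the mechanism found by Osher \cite{Osher} for partial differential equations in a corner, see also \cite{SS}. On its own it destroys the trace estimate as well. The new point is to realize it with a slow wave that has a viscous boundary layer of width $1/\eps$ cells, and to hide the amplifying reflection in the interior scheme through a change of unknowns. The trace then sees only a fraction $\eps$ of the energy.

In Theorem \ref{thm2}, a wave emits copies of itself from a lacunary sequence of places, as in Foguel's operator \cite{Foguel}. On the whole line each copy is absorbed soon after its emission, whereas on the half-line the boundary keeps them all.

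Neither scheme has a nonincreasing $\ell^2$ norm. The main $\ell^2$ estimates are deduced from pointwise bounds involving the spatial and temporal Green's functions, a technique that comes from \cite{ZH} and was applied to numerical boundary conditions in \cite{CF}. We use Schur's test in the following form: if a matrix $K$ with nonnegative entries and a positive sequence $w$ satisfy $Kw\le Cw$ and $K^*w\le Cw$, then $\|K\|\le C$.

Section \ref{sec:spectral} introduces a family of schemes in the quarter plane and estimates their resolvents. Section \ref{sec:growth} exhibits the growing wave and proves Theorem \ref{thm1}. Section \ref{sec:line}, which can be read independently, proves Theorem \ref{thm2}.

\section{Spectral analysis in the quarter plane}\label{sec:spectral}

In this section the domain is $\Q:=\N^*\times\N^*$. We fix $b\in(0,1/2)$ by $\vartheta=(1-2b)/18$, and set
$$
\tau:=\frac18\,,\qquad\kappa:=\frac1{64}\,,\qquad\lambda:=\kappa^{-1/b}\,.
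$$
Three small positive constants $m\le1/2$, $\eta$ and $\eps_0\le1/\lambda$ are chosen below, in this order. The parameter $\eps\in(0,\eps_0]$ is unrelated to $h$. It will later be a function of the frequency along the edge.

\subsection{A reminder on the discrete Laplacian}

Let $A:=-(D_1^-D_1^++D_2^-D_2^+)^\flat$. Before truncation, its symbol is $\omega(\theta):=4\sin^2(\theta_1/2)+4\sin^2(\theta_2/2)$, so $0\le\tau A\le I$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:lap}
For all $U\in\ell^2(\Q)$ and all choices of signs, we have
$$
\|(D_i^\pm)^\flat U\|\le\|A^{1/2}U\|\,,\quad\|(D_i^-D_i^+)^\flat U\|\le\|AU\|\,,\quad\|(D_1^\pm D_2^\pm)^\flat U\|\le\|AU\|\,,
$$
and $\|\Pi_JU\|^2\le C_J\,\|A^{1/2}U\|\,\|AU\|$.
\end{lemma}

\begin{lemma}\label{lem:energy}
Let $L$ be a convolution operator on $\Z^2$ whose matrix symbol satisfies $|\widehat L|\le1+\mu_0-c\,\omega$, with $\mu_0\ge0$. Let $z\in\U$ satisfy $\mu:=|z|-1\ge2\mu_0$. Then $R:=(z-L^\flat)^{-1}$ exists and
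$$
[R]_{\mu,J}\le C_J\,,\qquad\|A^{1/2}R\|+\|RA^{1/2}\|\le C\mu^{-1/2}\,,
$$
with constants that do not depend on $\mu_0$.
\end{lemma}

\subsection{A family of schemes}

We view sequences on $\Z^2$ as functions of $x=\eps j$. We set $\partial_i^\pm:=D_i^\pm/\eps$, $\Delta_\eps:=\partial_1^-\partial_1^++\partial_2^-\partial_2^+$, $k:=\tau\eps^2$, and
$$
G_1:=\Delta_\eps+\partial_1^--\lambda\,\partial_2^-\,,\qquad G_2:=\Delta_\eps-\lambda\,\partial_1^-+\partial_2^-\,.
$$
The whole construction is invariant under the exchange of the indices $1$ and $2$, and the word \emph{symmetrically} refers to this exchange. Each $G\in\{G_i,G_i^*\}$ has the form $Gf(x)=\eps^{-2}\sum_ec_e\,(f(x+\eps e)-f(x))$, where $e\in\{\pm e_1,\pm e_2\}$ and $1/2\le c_e\le2$. Hence
\begin{equation}\label{leibniz}
G(fg)=f\,Gg+g\,Gf+\eps^{-2}\sum_ec_e\,\big(f(x+\eps e)-f(x)\big)\big(g(x+\eps e)-g(x)\big)\,.
\end{equation}

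Let $\G$ act on $W=(u_1,u_2,q_1,q_2)$ by
$$
(\G W)_{u_i}:=G_iu_i+m\,q_i\,,\qquad(\G W)_{q_i}:=(G_i-m)\,q_i\,.
$$
All coefficients of $I+k\G$ are nonnegative. We let $K_\eps$ be the operator on $\ell^2(\Q)$ that first extends $W$ to the axes by
\begin{equation}\label{bc}
u_1=u_2=0\,,\qquad q_2(0,x_2)=\frac\kappa\eps\,u_1(\eps,x_2)\,,\qquad q_2(x_1,0)=0\,,
\end{equation}
and symmetrically for $q_1$, and then applies $I+k\G$. Its matrix has nonnegative entries.

We now turn \eqref{bc} into Dirichlet conditions. Define $SW:=(u_1,u_2,v_1,v_2)$ by
$$
v_1:=\eta\,(q_1-\kappa\,\partial_2^+u_2)\,,\qquad v_2:=\eta\,(q_2-\kappa\,\partial_1^+u_1)\,,
$$
and set
$$
L_\eps:=S\,(I+k\G)\,S^{-1}\,,\qquad T_\eps:=L_\eps^\flat\,.
$$
The $u_1$ and $v_2$ components of $S\G S^{-1}(u_1,u_2,v_1,v_2)$ are respectively
\begin{gather*}
G_1u_1+m\,(\eta^{-1}v_1+\kappa\,\partial_2^+u_2)\,,\\
(G_2-m)\,v_2+\eta\kappa\,(G_2-G_1-m)\,\partial_1^+u_1-\kappa m\,\partial_1^+(v_1+\eta\kappa\,\partial_2^+u_2)\,.
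\end{gather*}
Since $G_2-G_1=(1+\lambda)(\partial_2^--\partial_1^-)$, no third order difference appears, and
\begin{equation}\label{Leps}
L_\eps=I+\tau\,\big(D_1^-D_1^++D_2^-D_2^++\eta\,B_2+\eps\,B_1+\eps^2B_0\big)\,.
\end{equation}
Here $B_0$ is a matrix, $B_1$ is a combination of the $D_i^\pm$, and $B_2$ is a combination of the $D_i^-D_i^+$ and $D_1^\pm D_2^\pm$. Their matrix coefficients do not depend on $\eps$, and those of $B_2$ do not depend on $\eta$ either. We fix $\eta$ so that the norms of the coefficients of $\eta B_2$ sum to at most $1/2$. Formula \eqref{Leps} is polynomial in $\eps$, and we use it to define $L_\eps$ and $T_\eps$ for $\eps=0$.

\begin{lemma}\label{lem:cauchy}
For $\eps\in(0,\eps_0]$, we have $T_\eps=S^\flat K_\eps\,(S^\flat)^{-1}$, with $(S^\flat)^{-1}=(S^{-1})^\flat$. Moreover, there is a constant $C_0>0$ such that for $\eps\in[0,\eps_0]$,
\begin{equation}\label{symbol}
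|\widehat L_\eps|\le1+C_0\,\eps^2-\frac\tau4\,\omega\,,\qquad\sup_n\|L_\eps^n\|\le C\,.
\end{equation}
\end{lemma}

\begin{proof}
The operators $S^{\pm1}$ only involve forward differences, so $E^*S^{\pm1}=(S^{\pm1})^\flat E^*$. This gives the formula for $(S^\flat)^{-1}$. For $U\in\ell^2(\Q)$, the sequence $W:=S^{-1}EU$ equals $(S^\flat)^{-1}U$ on $\Q$. On the axes we have $u_i=v_i=0$, hence $q_2=\kappa\,\partial_1^+u_1$ and $q_1=\kappa\,\partial_2^+u_2$, which is \eqref{bc}. Therefore $T_\eps U=S^\flat E^*(I+k\G)W=S^\flat K_\eps(S^\flat)^{-1}U$.

By \eqref{Leps} and the choice of $\eta$, we have $|\widehat L_\eps|\le1-\tau\omega/2+C\eps\sqrt\omega+C\eps^2$, whence the first inequality in \eqref{symbol}. Thus $\widehat L_\eps$ is a contraction where $\tau\omega\ge4C_0\eps^2$. At the remaining frequencies, $|\widehat S^{\pm1}|\le C(1+\sqrt\omega/\eps)\le C$. The matrix $I+k\widehat\G$ is a contraction for the $\ell^1$ norm of $\C^4$, because $|1+k\widehat G_i|\le1$ and $|1+k\widehat G_i-km|\le1-km$. The powers of $\widehat L_\eps$ are therefore uniformly bounded.
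\end{proof}

\subsection{The spatial Green's function}

The kernel of $(z-K_\eps)^{-1}$ is nonnegative for $z>1$. We estimate it by constructing two supersolutions.

\begin{lemma}[The resolvent condition]\label{lem:schur}
For a suitable $m$ and for $\eps_0$ small enough, $\U$ lies in the resolvent set of $K_\eps$ for all $\eps\in(0,\eps_0]$, and
$$
\forall\,z\in\U\,,\quad\|(z-K_\eps)^{-1}\|\le\frac C{|z|-1}+\frac C{\eps^2}\,.
$$
\end{lemma}

\begin{proof}
Let $\delta\in(0,1]$ and $\mathbf G_\delta:=k\sum_{n\ge0}(1+k\delta)^{-n-1}K_\eps^n$, the series being summed entrywise. Let $\rho:=\rho_0+x_1+x_2$, where $\rho_0\ge1$ is a large constant depending only on $\lambda$. We are going to prove
\begin{equation}\label{schur}
\mathbf G_\delta\,\rho^{-1}\le\frac C\delta\,\rho^{-1}\,,\qquad\mathbf G_\delta^*\,\rho^{-1}\le\frac C\delta\,\rho^{-1}\,,
\end{equation}
where $\rho^{-1}$ is placed in all four components. Schur's test then gives $\|\mathbf G_\delta\|\le C/\delta$. For $|z|\ge1+k\delta$, the Neumann series of $(z-K_\eps)^{-1}$ is dominated entrywise by that of $\mathbf G_\delta/k$. The lemma follows by taking $\delta=\min(1,(|z|-1)/k)$.

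We use the following comparison principle. Let $\Phi\ge0$ be defined on the closed quadrant. Assume that its values on the axes are at least those prescribed by \eqref{bc}, and that $(\delta-\G)\Phi\ge f\ge0$ at the interior grid points. Then $(1+k\delta)\Phi\ge kf+K_\eps\Phi$, and iterating this inequality gives $\mathbf G_\delta f\le\Phi$.

\medskip
\noindent\emph{The first inequality in \eqref{schur}.} We use the unknowns $u_i$ and $w_i:=u_i+q_i$. In these unknowns, $\G$ has components $G_iu_i+m(w_i-u_i)$ and $G_iw_i$, and \eqref{bc} holds with $w_i$ in place of $q_i$. The coefficients of $I+k\G$ are still nonnegative, so the comparison principle applies. Since $q_i\le w_i$ for nonnegative $W$, it is enough to find $\Phi\le C/(\delta\rho)$ that satisfies its assumptions, in the new unknowns, with $f=1/(4\rho)$. We take
$$
\Phi_{w_1}:=\varphi_1:=\frac{1+x_2/\rho}{1+\delta\rho/(2\lambda)}\,,\qquad\Phi_{u_1}:=(1-\e^{-2x_1})\,\varphi_1\,,
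$$
and symmetrically. Clearly $\Phi\le4\lambda/(\delta\rho)$.

We have $(\lambda\partial_2-\partial_1)(x_2/\rho)\ge1/\rho$ and $(\lambda\partial_2-\partial_1)\log(1+\delta\rho/(2\lambda))\le\delta/2$. Hence $(\delta-\partial_1+\lambda\partial_2)\varphi_1\ge(\delta+1/\rho)\,\varphi_1/2$. Moreover $|\nabla^l\varphi_1|\le C\varphi_1/\rho^l$ for $l=1,2$, with $C$ independent of $\rho_0$. For $\rho_0$ large, Taylor's formula thus gives
$$
(\delta-G_1)\,\varphi_1\ge\frac14\Big(\delta+\frac1\rho\Big)\varphi_1\ge\frac1{4\rho}\,.
$$
Next, $G_1\e^{-2x_1}=(2+O(\eps))\,\e^{-2x_1}$, and the last term of \eqref{leibniz} for the product $\Phi_{u_1}$ is $O(\e^{-2x_1}\varphi_1/\rho)$. As $m\le1/2$, we get for $\rho_0$ large and $\eps_0$ small
$$
(\delta+m-G_1)\,\Phi_{u_1}-m\,\Phi_{w_1}\ge\frac14\Big(\delta+\frac1\rho\Big)(1-\e^{-2x_1})\,\varphi_1+\e^{-2x_1}\varphi_1\ge\frac1{4\rho}\,.
$$
The only nontrivial boundary inequality, up to symmetry, is
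$$
\frac\kappa\eps\,\Phi_{u_1}(\eps,x_2)\le2\kappa\,\varphi_1(\eps,x_2)\le4\kappa\,\varphi_2(0,x_2)\le\Phi_{w_2}(0,x_2)\,.
$$

\medskip
\noindent\emph{The second inequality in \eqref{schur}.} We return to the unknowns $u_i,q_i$. The coefficient of $f(x-\eps e_1)$ is $(1+\lambda\eps)/\eps^2$ in $G_2f$, and $1/\eps^2$ in $G_1^*f$. Therefore $K_\eps^*$ is obtained by applying $I+k\G^*$, where
$$
(\G^*\Psi)_{u_i}=G_i^*\Psi_{u_i}\,,\qquad(\G^*\Psi)_{q_i}=(G_i^*-m)\Psi_{q_i}+m\,\Psi_{u_i}\,,
$$
with the boundary values
$$
\Psi_{u_1}(0,x_2)=\frac{\kappa\,(1+\lambda\eps)}\eps\,\Psi_{q_2}(\eps,x_2)\,,
$$
the symmetric ones for $\Psi_{u_2}(x_1,0)$, and zero in all other cases. The comparison principle holds for this operator too. We take
$$
\Psi_{u_2}:=\psi_2:=\frac1{\rho_0+x_1+\lambda x_2/2}\,,\qquad\Psi_{q_2}:=2\,\psi_2\,(1-\e^{-2\lambda x_1})\,\chi(x_2)\,,\qquad\chi(y):=1+m-\e^{-my}\,,
$$
and symmetrically. Since $G_2^*=\Delta_\eps+\lambda\partial_1^+-\partial_2^+$, we have $G_2^*\psi_2=-\lambda\psi_2^2/2+O(\psi_2^3)\le0$ for $\rho_0$ large. We now fix $\rho_0$, and then set
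$$
m:=\frac1{\lambda\,(1+\rho_0)}\,.
$$
For $\eps_0$ small, a direct computation gives
$$
-G_2^*(1-\e^{-2\lambda x_1})=(2\lambda^2+O(\eps))\,\e^{-2\lambda x_1}\ge\e^{-2\lambda x_1}\,,\qquad(m-G_2^*)\,\chi(x_2)\ge m\,.
$$
The function $\psi_2$ decreases in each variable, while the remaining factor of $\Psi_{q_2}$ increases. The last term in \eqref{leibniz} is thus nonpositive. Using $\chi\ge m$, we obtain
$$
(m-G_2^*)\Psi_{q_2}\ge2\psi_2\big(m\,(1-\e^{-2\lambda x_1})+\chi\,\e^{-2\lambda x_1}\big)\ge2m\,\psi_2\,.
$$
Consequently $(\delta-\G^*)\Psi\ge c\,\delta/\rho$ in all components, and $\Psi\le4/\rho$.

For the boundary inequality, it suffices that $8\kappa\lambda\,\chi(x_2)\,\psi_2(0,x_2)\le\psi_1(0,x_2)$, that is,
$$
\frac\lambda8\,\chi(x_2)\le\frac{\rho_0+\lambda x_2/2}{\rho_0+x_2}\,.
$$
If $x_2\le\rho_0$, then $\chi(x_2)\le m(1+\rho_0)=1/\lambda$ and the right hand side is at least $1$. If $x_2\ge\rho_0$, then $\chi\le2$ and the right hand side is at least $\lambda/4$. This proves \eqref{schur}.
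\end{proof}

\subsection{Summary}

We can now show that $T_\eps$ satisfies all the estimates required for strong stability, as long as $z$ stays at distance $\eps^3$ from the unit circle.

\begin{proposition}\label{prop:gks}
For $\eps\in[0,\eps_0]$ and $z\in\U$ with $\mu:=|z|-1\ge\eps^3$, we have $[(z-T_\eps)^{-1}]_{\mu,J}\le C_J$.
\end{proposition}

\begin{proof}
If $\mu\ge2C_0\eps^2$, this follows from \eqref{symbol} and Lemma \ref{lem:energy}. Assume $\mu<2C_0\eps^2$. Let $z':=(1+2C_0\eps^2)\,z/|z|$, $R:=(z-T_\eps)^{-1}$ and $R':=(z'-T_\eps)^{-1}$. By Lemma \ref{lem:cauchy} and the resolvent identity,
$$
R=R'+(z'-z)\,R'^2+(z'-z)^2\,R'S^\flat\,(z-K_\eps)^{-1}\,(S^\flat)^{-1}R'\,.
$$
Lemmas \ref{lem:lap} and \ref{lem:energy} show that $R'$, $R'S^\flat$ and $(S^\flat)^{-1}R'$ have norm at most $C\eps^{-2}$. As $|z'-z|\le C\eps^2$, Lemma \ref{lem:schur} yields $\|R\|\le C/\mu$.

Let now $U=RF$. We have $|z-1+a|\ge a$ for $a\in[0,1]$. By the spectral theorem, \eqref{Leps} and Lemma \ref{lem:lap},
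$$
\tau\|AU\|\le\|(z-1+\tau A)U\|\le\|F\|+\frac\tau2\|AU\|+C\eps\,\|U\|^{1/2}\|AU\|^{1/2}+C\eps^2\|U\|\,.
$$
Hence $\|AU\|\le C\,(\|F\|+\eps^2\|U\|)\le C\eps^2\|F\|/\mu$, and
$$
\|\Pi_JU\|^2\le C_J\,\|U\|^{1/2}\|AU\|^{3/2}\le C_J\,\frac{\eps^3}{\mu^2}\,\|F\|^2\,.
$$
The adjoint of $L_\eps$ also has the form \eqref{Leps}, so the same argument applies to $R^*$. It applies at $z'$ as well. We have thus obtained
$$
\|\Pi_JR\|+\|R\,\Pi_J\|\le C_J\,\frac{\eps^{3/2}}\mu\le C_J\,\mu^{-1/2}\,,\qquad\|R'\,\Pi_J\|\le C_J\,\eps^{-1/2}\,.
$$
Finally, $\Pi_JR\,\Pi_J=\Pi_JR'\,\Pi_J+(z'-z)\,\Pi_JR\,R'\,\Pi_J$ has norm at most $C_J\,(1+\eps^3/\mu)\le C_J$.
\end{proof}

\section{Long time behavior and proof of Theorem \ref{thm1}}\label{sec:growth}

By Proposition \ref{prop:gks}, a damping of size $\eps^3$ per time step makes $T_\eps$ strongly stable, uniformly in $\eps$. Such a damping leaves about $\eps^{-3}$ steps for a solution to grow.

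\subsection{An amplified wave}

\begin{proposition}\label{prop:wave}
Let $\eps>0$ be small enough and $n_\eps:=\lfloor8\,\eps^{-3}\rfloor$. There exist $U^0,\dots,U^{n_\eps}\in\ell^2(\Q)$ such that
$$
\|U^0\|+\sum_{n<n_\eps}\|U^{n+1}-T_\eps U^n\|\le C\,,\qquad\max_n\|U^n\|\le C\eps^{-1/6}\,,\qquad\|U^{n_\eps}\|\ge c\,\eps^{-3\vartheta}\,.
$$
\end{proposition}

\begin{proof}
Let $\Lambda:=\eps^{-2/3}$ and let $\phi\in C_c^\infty(1,2)$ be nonzero. For $t,x_1,x_2\ge0$, we set
$$
f_1(t,x):=\phi\Big(\frac{x_1+x_2-(\lambda-1)t}\Lambda\Big)\,\Big(\frac{\lambda x_1+x_2}\Lambda\Big)^{-b}\,,
$$
and define $f_2$ symmetrically. These functions are supported in $\Sigma:=\{\Lambda\le x_1+x_2-(\lambda-1)t\le2\Lambda\}$, and their derivatives of order $l$ are $O(\Lambda^{-l})$. Since $\kappa=\lambda^{-b}$, they satisfy
\begin{equation}\label{outer}
\partial_tf_1=(\partial_1-\lambda\partial_2)f_1\,,\qquad f_2=\kappa f_1\ \text{ on }\{x_1=0\}\,,
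\end{equation}
and the symmetric relations.

We also need two boundary layer profiles, $p(y):=1-(1-\eps)^{y/\eps}$ and $\tilde p(y):=1-\e^{-a_\eps y}$. Here $a_\eps$ is the positive root of
$$
2\,\frac{\cosh(\eps a)-1}{\eps^2}+\lambda\,\frac{\e^{\eps a}-1}\eps=m\,,
$$
which has a positive limit as $\eps\to0$. These profiles satisfy the exact identities
\begin{equation}\label{profiles}
G_1\,p(x_1)=0\,,\qquad\partial_1^+p(x_1)=1-p(x_1)\,,\qquad(G_1-m)\big(1-\tilde p(x_2)\big)=0\,.
\end{equation}
We define $V(t,x)=(u_1,u_2,v_1,v_2)$ by
$$
u_1:=f_1\,p(x_1)\,\tilde p(x_2)\,,\qquad v_2:=\eta\,\Big(f_2\,\big(p(x_1)-\tilde p(x_1)\big)-\kappa\,(\partial_1f_1)\,p(x_1)\Big)\,p(x_2)\,,
$$
and symmetrically. Since $V$ vanishes on both axes, $T_\eps V=L_\eps V$ at the interior grid points.

Let us call a function \emph{negligible} if it is supported within a bounded distance of $\Sigma$, and if the function and each of its derivatives are
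$$
O\big(\Lambda^{-2}+\Lambda^{-1}\e^{-cx_1}+\Lambda^{-1}\e^{-cx_2}\big)\,.
$$
Divided differences are averages of derivatives, so they preserve this class wherever they are defined. The $q_2$ component of $S^{-1}V$ is $q_2=v_2/\eta+\kappa\,\partial_1^+u_1$. By \eqref{profiles},
\begin{align*}
q_2-f_2\,p(x_2)\,\big(1-\tilde p(x_1)\big)=\;&\big(1-p(x_1)\big)\,\big(\kappa f_1\,\tilde p(x_2)-f_2\,p(x_2)\big)\\
&+\kappa\,\Big((\partial_1^+f_1)\,p(x_1+\eps)\,\tilde p(x_2)-(\partial_1f_1)\,p(x_1)\,p(x_2)\Big)\,.
\end{align*}
The first term on the right is negligible, because $\kappa f_1-f_2=O(x_1/\Lambda)$ by \eqref{outer}, and $\e^{-cx_1}\e^{-cx_2}\le\e^{-c\Lambda}$ on $\Sigma$. The second one is negligible because $\partial_1^+f_1-\partial_1f_1=O(\Lambda^{-2})$ and both profiles tend to $1$ exponentially. Up to a negligible function, $S^{-1}V$ therefore equals the function $W$ given by
$$
(u_1,q_1)=f_1\,p(x_1)\,\big(\tilde p(x_2),\,1-\tilde p(x_2)\big)\,,
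$$
and symmetrically. By \eqref{profiles}, the factor that multiplies $f_1$ here is annihilated by $\G$. Let $\partial_t^+$ be the forward divided difference in time with step $k$. Then $(\partial_t^+-G_1)f_1$ is negligible by \eqref{outer}. So is the last term of \eqref{leibniz}, in which a difference of $f_1$ multiplies a difference of the profiles. Hence $(\partial_t^+-\G)W$ is negligible, and so is
$$
\frac{V(t+k)-L_\eps V(t)}k=S\,(\partial_t^+-\G)\,S^{-1}V\,.
$$

We restrict to times $t\le k\,n_\eps\le\Lambda^{3/2}$. At such a time, the support of a negligible function contains $O(\eps^{-2}\Lambda^{5/2})$ grid points, and $O(\Lambda/\eps)$ of them on each grid line. Its $\ell^2$ norm is thus $O(\eps^{-1}(\Lambda^{-3/4}+\Lambda^{-1/2}))$, and
$$
\sum_{n<n_\eps}\|V((n+1)k)-T_\eps V(nk)\|\le C\,k\,n_\eps\,\eps^{-1}\Lambda^{-1/2}\le C\,\Lambda/\eps\,.
$$
Since $V$ is bounded, we also have $\|V(0)\|\le C\Lambda/\eps$ and $\|V(t)\|\le C\Lambda^{5/4}/\eps$. At the final time $k\,n_\eps$, which is of order $\Lambda^{3/2}$, we have $|u_1|\ge c\,\Lambda^{-b/2}$ on at least $c\,\eps^{-2}\Lambda^{5/2}$ grid points. This gives $\|V(k\,n_\eps)\|\ge c\,\Lambda^{5/4-b/2}/\eps$. We conclude by setting $U^n:=(\eps/\Lambda)\,V(nk)$, since $\Lambda^{1/4}=\eps^{-1/6}$ and $\Lambda^{1/4-b/2}=\eps^{-3\vartheta}$.
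\end{proof}

\subsection{Proof of the first main result}

It remains to tie $\eps$ to the frequency $\theta_3$ along the edge, and to make the scheme consistent. Let
$$
P:=I+\tau\,(D_1^-D_1^++D_2^-D_2^+-D_1^--D_2^-)
$$
act componentwise on $\Z^2$. Its five coefficients are positive and sum to $1$, so $|\widehat P|\le1-c\,\omega$. We define $\cL_0$ on $\Z^3$ through its partial Fourier transform in $j_3$:
$$
\mathbf L(\zeta):=a\,L_\eps+\zeta^MP\,,\qquad\zeta:=\cos^2\frac{\theta_3}2\,,\quad\eps:=\eps_0\,\zeta\,,\quad a:=(1-\zeta^3)^2\,,
$$
where the integer $M\ge4$ is chosen below. This is a polynomial in $\cos\theta_3$, so $\cL_0$ has a finite stencil and real constant coefficients. Near the origin, its full symbol is $(1-{\rm i}\tau(\theta_1+\theta_2))\,I+O(|\theta|^2)$. The scheme is therefore consistent with \eqref{pde3}. By Plancherel's theorem, each operator norm in Theorem \ref{thm1} and Lemma \ref{lem:laplace} is the supremum over $\zeta\in[0,1]$ of the corresponding two-dimensional norm.

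\medskip
\noindent\emph{The Cauchy problem.} The contraction $P$ commutes with $L_\eps$, and $1-a\ge\zeta^3$. By \eqref{symbol} and the binomial formula, $\|\mathbf L(\zeta)^n\|\le C\,(a+\zeta^M)^n\le C$.

\medskip
\noindent\emph{Strong stability.} We may assume $C_0\eps_0^2\le1$. If $\zeta\ge17/18$, then
$$
|\widehat{\mathbf L}(\zeta)|\le18\,(1-\zeta)^2+\zeta\,(1-c\,\omega)\le1-c\,\zeta\,\omega\,,
$$
and Lemma \ref{lem:energy} applies with $\mu_0=0$. Let now $\zeta\le17/18$, so that $a$ is bounded from below. For $z\in\U$, set $\mu:=|z|-a\ge|z|-1+\zeta^3$. Then $|z/a|-1\ge\mu\ge\eps^3$. By Proposition \ref{prop:gks}, the operator $R_0:=(z-aT_\eps)^{-1}$ satisfies $[R_0]_{\mu,J}\le C_J$. In particular $\|R_0\|\le C_*/\mu$, with $C_*$ independent of $M$. We fix $M$ such that $C_*(17/18)^{M-3}\le1/2$. Then
$$
(z-\mathbf L(\zeta)^\flat)^{-1}=R_0+R_0XR_0\,,\qquad X:=\zeta^MP^\flat\,(I-\zeta^MR_0P^\flat)^{-1}\,,\qquad\|X\|\le2\mu\,.
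$$
It follows that $[(z-\mathbf L(\zeta)^\flat)^{-1}]_{\mu,J}\le C_J$. As $\mu\ge|z|-1$, Lemma \ref{lem:laplace} shows that the scheme is strongly stable.

\medskip
\noindent\emph{Growth.} Let $n$ be large, and choose $\zeta$ so that $\eps=2\,n^{-1/3}$, hence $n_\eps=n$. With $U^l$ given by Proposition \ref{prop:wave}, the sequence $Y^l:=a^lU^l$ satisfies
$$
\|Y^0\|+\sum_{l<n}\|Y^{l+1}-\mathbf L(\zeta)^\flat\,Y^l\|\le C+C\,n\,\zeta^M\eps^{-1/6}\le C\,.
$$
Moreover $a^n\ge c$, because $1-a=O(1/n)$. Duhamel's formula gives
$$
c\,n^\vartheta\le\|Y^n\|\le C\max_{l\le n}\|(\mathbf L(\zeta)^\flat)^l\|\le C\max_{l\le n}\|T^l\|\,.
$$
Small values of $n$ are covered by the term $l=0$. Theorem \ref{thm1} is proved. \qed

\section{The half-line and proof of Theorem \ref{thm2}}\label{sec:line}

From now on $\Omega=\N^*$, and the notation of Sections \ref{sec:spectral} and \ref{sec:growth} is no longer in force.

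\subsection{A lacunary operator}

Let $\chi\in C^\infty(\R;[0,1])$ be positive on $(1,2)$ and zero elsewhere. With $k$ ranging over $\N^*$, we set
\begin{gather*}
\sigma(x):=\sum_{k\text{ square}}c_k\,\chi(4^kx)\,,\\
\alpha(x):=\sum_{k\text{ nonsquare}}c_k\,\chi(4^kx)\,,\qquad\beta(x):=\sum_{k\text{ nonsquare}}c_k\,\chi(4^kx-1)\,,
\end{gather*}
where $0<c_k\le4^{-k^2}$. These functions are $C^\infty$ and supported in $[0,1]$, and at most one term is nonzero at each point. We write $\sigma_j:=\sigma(jh)$, and likewise for $\alpha$ and $\beta$.

We take $c_k:=4^{-k^2}$ when $k$ is a square. For a nonsquare $k$, let $k^*$ be the next square, and
$$
I_k:=\{i\in\N^*,\ 2<4^k\,ih<3\}\,,\qquad s_k(h):=\prod_{l\ge1}\big(1-c_{k^*}\,\chi(4^{k^*}lh)\big)\,.
$$
Then $\sum_{i\in I_k}\beta_i\le c_k/h$. For fixed $k$, $s_k(h)$ decays exponentially in $1/h$. We can therefore choose $c_k$ so small that
\begin{equation}\label{ck}
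c_k\le2^{-k}\,4^{-k^*}\,,\qquad\sup_{0<h\le1}\,\frac{c_k}h\,s_k(h)\le2^{-k}\,.
\end{equation}

The unknown is $W=(W^+,W^-,p)\in\C^2\times\C^2\times\C$, and $e_1,e_2$ is the canonical basis of $\C^2$. We define an operator $K$ on $\Z$ by
$$
(KW)_j:=\big(\,A_jW^+_{j-1}\,,\ B_jW^-_{j+1}+\beta_j\,e_2e_2^T\,W^+_{j-1}\,,\ p_{j-1}\,\big)\,,
$$
where
$$
A_j:=\begin{pmatrix}1-\sigma_j&0\\ \alpha_j&1-\sigma_j-\alpha_j-\beta_j\end{pmatrix},\qquad
B_j:=\begin{pmatrix}1-\sigma_{-j}&\alpha_j\\0&1-\sigma_{-j}-\alpha_j-\beta_j\end{pmatrix}.
$$
We let $K_+$ be the operator on $\N^*$ given by the same formula, with the boundary values $W_0^+=0$ and $p_0=e_1^TW_1^-$. Both operators have nonnegative entries.

\subsection{The temporal Green's function}

The rows of $A_j$ and the columns of $B_j$ have sum at most $1$, and this property is stable under products. The three diagonal blocks of $K^n$ are thus shifts by $\pm n$, multiplied by matrices with entries in $[0,1]$. The only other nonzero block maps $W^+_j$ to $W^-_{j'}$. It vanishes unless $n=2i-j-j'$ for some integer $i$ with $i>j$ and $i\ge j'$, in which case it equals
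$$
\Gamma_i(j',j):=\beta_i\,B_{j'}\cdots B_{i-1}\,e_2\,e_2^T\,A_{i-1}\cdots A_{j+1}\,.
$$
We set $\Gamma_i(j',j):=0$ if $i\le j$ or $i<j'$, and let $|\Gamma_i|$ denote the largest entry.

For $l\in I_k$, we have $e_2^TA_l=(1-\beta_l)\,e_2^T$ and $B_le_2=(1-\beta_l)\,e_2$. Sums of the form $\sum_i\beta_i\prod_{l<i}(1-\beta_l)$ over an interval telescope, so
\begin{equation}\label{G1}
\sum_{i\in I_k}\sup_{j'}|\Gamma_i(j',j)|\le1\,,\qquad\sum_{i\in I_k}\sup_j|\Gamma_i(j',j)|\le1\,.
\end{equation}
If $\sigma_l>0$, then $A_l=B_{-l}=(1-\sigma_l)\,I$. Hence, for $i\in I_k$,
\begin{equation}\label{G2}
|\Gamma_i(j',j)|\le\beta_i\,s_k(h)\qquad\text{if }\ jh\le4^{-k^*}\ \text{ or }\ j'\le-i\,.
\end{equation}

\begin{lemma}[Bounds on the whole line]\label{lem:line}
We have $\sup_{n,h}\|K^n\|<+\infty$.
\end{lemma}

\begin{proof}
We bound the row and column sums of the off-diagonal block. When $n$ and one of $j,j'$ are fixed, the other one is determined by $i$. By \eqref{G2} and \eqref{ck}, the terms with $j\le0$ or $j'\le-i$ contribute at most $\sum_k2^{-k}\le1$. The remaining terms have $1\le j<i$ and $-i<j'\le i$, so that
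$$
i\le n+j<3i\,,\qquad i<n+j'<2i\,.
$$
In a given row or column, these values of $i$ meet at most two of the sets $I_k$. By \eqref{G1}, they contribute at most $2$. Schur's test concludes.
\end{proof}

\begin{lemma}[Growth on the half-line]\label{lem:copies}
Let $\tau\in(0,1)$, $t>0$ and $n_h:=\lfloor t/(\tau h)\rfloor$. Then $\|((1-\tau)I+\tau K_+)^{n_h}\|\to+\infty$ as $h\to0$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge2$ with $4^{-(m-1)^2}<t$, and let $\xi:=4^{-m^2}$. We take the initial datum $W$ with $W_j^+=e_1$ for $2\xi\le jh\le4\xi$, and all other entries zero. Let $k$ be one of the $2m-2$ integers strictly between $(m-1)^2$ and $m^2$, and set $y_k:=2\cdot4^{-k}$.

The function $\sigma$ vanishes on $[2\xi,4^{-(m-1)^2}]$ and on the negative axis. Moreover, the product of the $1-\alpha_l$ over $1<4^k\,lh<2$ tends to $0$ with $h$. Therefore, uniformly for $2\xi\le jh\le4\xi$ and $i\in I_k$,
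$$
e_1^T\,\Gamma_i(1,j)\,e_1\ge(1-o(1))\,\beta_i\prod_{l\in I_k,\ l<i}(1-\beta_l)^2\,.
$$
Since $2\beta_i\ge1-(1-\beta_i)^2$, the sum of the right hand side over $y_k<ih<y_k+\xi/8$ is at least $1/2-o(1)$.

For $l\le n$, the $p$ component of $K_+^nW$ at the point $l$ equals the component $e_1^TW^-$ of $K_+^{n-l}W$ at the point $1$. Its value is thus
$$
\sum_ie_1^T\,\Gamma_i(1,j)\,W_j^+\,,\qquad j=2i-1+l-n\,.
$$
Assume $|nh-t|\le\xi/8$ and $|lh-(t-2y_k+3\xi)|\le\xi/4$. Then, for small $h$, every $i$ with $y_k<ih<y_k+\xi/8$ gives $|jh-3\xi|\le\xi$. The above value is then at least $1/2-o(1)$.

The operator in the lemma is an average of the nonnegative matrices $K_+^n$ with binomial weights. By Chebyshev's inequality, the total weight of $\{|nh-t|\le\xi/8\}$ tends to $1$. For small $h$, the image of $W$ thus satisfies $p\ge1/4$ on $2m-2$ disjoint intervals of length $\xi/2$ in the variable $lh$. Since $\|W\|^2\sim2\xi/h$, the lower limit of the norm is at least $\sqrt{(m-1)/32}$. The integer $m$ is arbitrarily large.
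\end{proof}

\subsection{The spatial Green's function}

\begin{lemma}\label{lem:res1d}
The set $\U$ lies in the resolvent set of $K_+$, and $[(z-K_+)^{-1}]_{|z|-1,J}\le C_J$ for $z\in\U$.
\end{lemma}

\begin{proof}
We estimate the Neumann series entrywise. For $|z|\ge2$ it is dominated by $2/|z|$ times its value at $z=2$. We may thus assume $|z|\le2$, so that $\delta:=\log|z|$ is comparable to $|z|-1$.

We first leave aside the boundary value $p_0$. The three diagonal blocks have kernels bounded by $\e^{-\delta|j-j'|}$, which gives all the required estimates. The block from $W^+$ to $W^-$ has a kernel bounded by
$$
H(j',j):=\sum_i|\Gamma_i(j',j)|\,\e^{-\delta(2i-j-j')}\,,\qquad j,j'\ge1\,.
$$
This block is a truncation of the corresponding one on $\Z$, so its norm is at most $C/\delta$ by Lemma \ref{lem:line}.

Let $j\le J$. If $jh\le4^{-k^*}$, then $\sum_{i\in I_k}|\Gamma_i(j',j)|\le2^{-k}$ by \eqref{G2} and \eqref{ck}. Otherwise $1/h<J\,4^{k^*}$, and this sum is at most $c_k/h\le J\,2^{-k}$. Since $2i-j-j'\ge j'-J$, we get
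$$
H(j',j)\le C_J\,\e^{-\delta j'}\qquad\text{for }j\le J\,.
$$
The first $J$ columns thus have bounded entries, and $\ell^2$ norm at most $C_J\,\delta^{-1/2}$.

Let now $j'\le J$, so that $2i-j-j'\ge i-J$. Number from left to right, by $l=0,1,\dots$, the sets $I_k$ that contain a point larger than $j$. For $l\ge1$, the points of the $l$-th set are larger than $(2/3)\,4^lj\ge2^lj$. By \eqref{G1},
$$
H(j',j)\le C_J\sum_{l\ge0}\e^{-\delta\,2^lj}\qquad\text{for }j'\le J\,.
$$
The $\ell^2$ norm of the right hand side with respect to $j\ge1$ is at most $C_J\sum_l(2^l\delta)^{-1/2}\le C_J\,\delta^{-1/2}$.

Finally, the boundary value $p_0=e_1^TW_1^-$ adds the sequence $(z^{-j}p_0)_{j\ge1}$ to the solution. This sequence has norm at most $C\delta^{-1/2}|p_0|$, and its entries are at most $|p_0|$ in modulus. By the previous bounds, a source term $F$ produces $|p_0|\le C\delta^{-1/2}\|F\|$, and $|p_0|\le C_J\|F\|$ if $F=\Pi_JF$. The lemma follows.
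\end{proof}

\subsection{Proof of the second main result}

We first reduce to Dirichlet conditions. Let $(SW)_j:=(W_j^+,W_j^-,p_j-e_1^TW^-_{j+1})$. Then $E^*S^{\pm1}=(S^{\pm1})^\flat E^*$, and any sequence $W=S^{-1}EU$ satisfies $W_0^+=0$ and $p_0=e_1^TW_1^-$. Hence $(SKS^{-1})^\flat=S^\flat K_+(S^\flat)^{-1}$. We set
$$
M:=(1-\tau)\,I+\tau\,SKS^{-1}\,,\qquad P:=I-\tau\,D^-\,,
$$
and fix $\tau\in(0,1)$ so small that $M-I$ and $P-I$ have norm at most $1/2$ on $\ell^1(\Z)$ and on $\ell^2(\Z)$, for all $h$.

The operator $P$ is the upwind scheme for \eqref{pde1}, and is a contraction. By Lemma \ref{lem:line} and the binomial formula, $M$ is power bounded uniformly in $h$. For $z\in\U$, the point $\tilde z:=(z-1+\tau)/\tau$ satisfies $|\tilde z|-1\ge(|z|-1)/\tau$. Since $(S^\flat)^{\pm1}$ are banded, Lemma \ref{lem:res1d} gives
\begin{equation}\label{resM}
\forall\,z\in\U\,,\quad[(z-M^\flat)^{-1}]_{|z|-1,J}\le C_J\,.
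\end{equation}

Our scheme is \eqref{scheme} with $s=1$, $\cL_0:=P-M$ and $\cL_1:=MP$. Its coefficients are $C^\infty$ in $(x,h)$ and constant for large $|x|$. Without source terms, it reads
\begin{equation}\label{factor}
V^n=-M\,V^{n-1}\,,\qquad V^n:=U^{n+1}-P\,U^n\,.
\end{equation}
Since $PE=EP^\flat$, we have $(MP)^\flat=M^\flat P^\flat$, so \eqref{factor} also holds on the half-line with $M^\flat$ and $P^\flat$. Smooth solutions of \eqref{pde1} give $V^n=O(h^2)$, so the scheme is consistent.

\medskip
\noindent\emph{The Cauchy problem.} The equation $PY+YM=I$ can be written $2Y=I-(P-I)Y-Y(M-I)$. By the contraction principle, it has a solution $Y$ with $\|Y\|\le1$. Then \eqref{factor} gives $U^{n+1}+YV^{n+1}=P\,(U^n+YV^n)$. Both $V^n$ and $U^n+YV^n$ are therefore bounded by the initial data, uniformly in $n$ and $h$.

\medskip
\noindent\emph{Strong stability.} The operator of Lemma \ref{lem:laplace} is
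$$
R(z)=z\,(z-P^\flat)^{-1}(z+M^\flat)^{-1}\,.
$$
Let $z\in\U$ and $\mu:=|z|-1$. If ${\rm Re}\,z\le0$, then $|z-1|\ge|z|$, so $X:=z(z-P^\flat)^{-1}$ has norm at most $2$. It is lower triangular, hence $\Pi_JX=\Pi_JX\,\Pi_J$. The bound $[R(z)]_{\mu,J}\le C_J$ then follows from \eqref{resM} at the point $-z$.

If ${\rm Re}\,z\ge0$, then $z(z+M^\flat)^{-1}$ has norm at most $2$ on $\ell^1$ and on $\ell^2$. The operator $(z-P^\flat)^{-1}$ is the convolution with $(\tau^l/(z-1+\tau)^{l+1})_{l\ge0}$. This sequence has norm at most $1/\mu$ in $\ell^1$ and $1/\tau$ in $\ell^\infty$, hence at most $(\tau\mu)^{-1/2}$ in $\ell^2$. By Young's inequality, $R(z)$ is $O(\mu^{-1})$ on $\ell^2$, $O(\mu^{-1/2})$ from $\ell^2$ to $\ell^\infty$ and from $\ell^1$ to $\ell^2$, and $O(1)$ from $\ell^1$ to $\ell^\infty$. This gives $[R(z)]_{\mu,J}\le C_J$ again, and the scheme is strongly stable.

\medskip
\noindent\emph{Growth.} Take $U^0=0$ on the half-line, so that $V^n=(-M^\flat)^nU^1$. Since $\|V^n\|\le\|U^{n+1}\|+\|U^n\|$, we have $\|(M^\flat)^n\|\le2\,\mathcal A(n+1,h)$. The operator $M^\flat$ is conjugate to $(1-\tau)I+\tau K_+$ by $S^\flat$, which does not depend on $h$. Lemma \ref{lem:copies}, applied at time $t/2$, completes the proof of Theorem \ref{thm2}. \qed

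\appendix

\section{Proofs of intermediate results}\label{app}

\subsection{Proof of Lemma \ref{lem:laplace}}

By causality, we may assume that $F^n$ and $g^n$ vanish for large $n$. We may also assume $J\ge r$. For large $|z|$, the series $\widehat U(z):=\sum_nz^{-n}U^n$, restricted to $\Omega$, converges and satisfies
$$
\widehat U=R(z)\,\Big(z\,\Delta t\,\widehat F+\sum_\nu z^{-\nu}E^*\cL_\nu\,\widehat g\Big)\,,
$$
where $g$ is extended by zero on $\Omega$. The right hand side is holomorphic on $\U$, so the series converges there. The sum over $\nu$ lies in the range of $\Pi_J$ and has norm at most $C\|\widehat g\|$. With $\mu=|z|-1$, we have $\|\Pi_JR\|^2\le C_J\min(\mu^{-1},\mu^{-2})\le C_J/(\mu|z|)$. Therefore
$$
\frac\mu{|z|}\,\|\widehat U\|^2+\|\Pi_J\widehat U\|^2\le C_J\,\Big(\frac{|z|}\mu\,\Delta t^2\,\|\widehat F\|^2+\|\widehat g\|^2\Big)\,.
$$
On the circle $|z|=\e^{\gamma\Delta t}$, the ratio $\mu/|z|$ is comparable to $\gamma\Delta t/(1+\gamma\Delta t)$. We integrate over this circle, apply Parseval's identity and multiply by $\Delta t\,h^{d-1}$. This gives \eqref{gks}. \qed

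\subsection{Proof of Lemma \ref{lem:lap}}

We have $A=A_1+A_2$, where the operators $A_i:=-(D_i^-D_i^+)^\flat$ are nonnegative and commute. Summation by parts gives $\|D_i^\pm EU\|^2=\langle A_iU,U\rangle$ and $\|D_1^\pm D_2^\pm EU\|^2=\langle A_1A_2U,U\rangle$. The first three inequalities follow.

For the last one, fix $j_2$ and let $d_l:=(D_1^+EU)_{l,j_2}$ for $l\ge0$. Then $d_l-d_{l-1}=-(A_1U)_{l,j_2}$ for $l\ge1$. Summing $|d_{l-1}|^2-|d_l|^2$, we get $\sup_l|d_l|^2\le2\,\|d\|\,\|(A_1U)_{\cdot,j_2}\|$. Moreover $|U_{j_1,j_2}|\le J\sup_l|d_l|$ for $j_1\le J$. We sum over $j_2$, use the Cauchy--Schwarz inequality, and argue in the same way on the other face. \qed

\subsection{Proof of Lemma \ref{lem:energy}}

Let $H:=\mu/2+c\,A$. Plancherel's theorem applied to $EU$ gives $|\langle L^\flat U,U\rangle|\le(1+\mu_0)\|U\|^2-c\,\langle AU,U\rangle$, whence
$$
|\langle(z-L^\flat)U,U\rangle|\ge\langle HU,U\rangle\,.
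$$
By the Lax--Milgram lemma, $z-L^\flat$ is invertible and $\|H^{1/2}R\,H^{1/2}\|\le1$. It remains to observe that $\|H^{-1/2}\|\le C\mu^{-1/2}$, $\|A^{1/2}H^{-1/2}\|\le C$ and, by Lemma \ref{lem:lap}, $\|\Pi_JH^{-1/2}\|\le C_J$. \qed

\begin{thebibliography}{GKS72}

\bibitem[Aud11]{Audiard} C.~Audiard. On mixed initial-boundary value problems for systems that are not strictly hyperbolic. \emph{Appl. Math. Lett.}, 24:757--761, 2011.

\bibitem[Ben18]{Benoit} A.~Benoit. Semi-group stability of finite difference schemes in corner domains. \emph{Numer. Math. Theory Methods Appl.}, 11(3):618--654, 2018.

\bibitem[CF21]{CF} J.-F.~Coulombel and G.~Faye. Sharp stability for finite difference approximations of hyperbolic equations with boundary conditions. arXiv:2102.03066, 2021.

\bibitem[CG11]{CG} J.-F.~Coulombel and A.~Gloria. Semigroup stability of finite difference schemes for multidimensional hyperbolic initial boundary value problems. \emph{Math. Comp.}, 80:165--203, 2011.

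\bibitem[Cou15a]{C1} J.-F.~Coulombel. Fully discrete hyperbolic initial boundary value problems with nonzero initial data. \emph{Confluentes Math.}, 7(2):17--47, 2015.

\bibitem[Cou15b]{C2} J.-F.~Coulombel. The Leray--G{\aa}rding method for finite difference schemes. \emph{J. \'Ec. polytech. Math.}, 2:297--331, 2015.

\bibitem[Fog64]{Foguel} S.~R.~Foguel. A counterexample to a problem of Sz.-Nagy. \emph{Proc. Amer. Math. Soc.}, 15:788--790, 1964.

\bibitem[GKS72]{GKS} B.~Gustafsson, H.-O.~Kreiss, and A.~Sundstr\"om. Stability theory of difference approximations for mixed initial boundary value problems. II. \emph{Math. Comp.}, 26:649--686, 1972.

\bibitem[KW93]{KW} H.-O.~Kreiss and L.~Wu. On the stability definition of difference approximations for the initial boundary value problem. \emph{Appl. Numer. Math.}, 12:213--227, 1993.

\bibitem[M\'et17]{Metivier} G.~M\'etivier. On the $L^2$ well posedness of hyperbolic initial boundary value problems. \emph{Ann. Inst. Fourier}, 67:1809--1863, 2017.

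\bibitem[Mic83]{Michelson} D.~Michelson. Stability theory of difference approximations for multidimensional initial-boundary value problems. \emph{Math. Comp.}, 40:1--45, 1983.

\bibitem[Osh73]{Osher} S.~Osher. An ill posed problem for a hyperbolic equation near a corner. \emph{Bull. Amer. Math. Soc.}, 79:1043--1044, 1973.

\bibitem[Rau72]{Rauch} J.~Rauch. $L_2$ is a continuable initial condition for Kreiss' mixed problems. \emph{Comm. Pure Appl. Math.}, 25:265--285, 1972.

\bibitem[SS74]{SS} L.~Sarason and J.~A.~Smoller. Geometrical optics and the corner problem. \emph{Arch. Rational Mech. Anal.}, 56:34--69, 1974.

\bibitem[SW97]{SW} J.~C.~Strikwerda and B.~A.~Wade. A survey of the Kreiss matrix theorem for power bounded families of matrices and its extensions. \emph{Banach Center Publ.}, 38:339--360, 1997.

\bibitem[Tre84]{Trefethen} L.~N.~Trefethen. Instability of difference models for hyperbolic initial boundary value problems. \emph{Comm. Pure Appl. Math.}, 37:329--367, 1984.

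\bibitem[Wu95]{Wu} L.~Wu. The semigroup stability of the difference approximations for initial-boundary value problems. \emph{Math. Comp.}, 64:71--88, 1995.

\bibitem[ZH98]{ZH} K.~Zumbrun and P.~Howard. Pointwise semigroup methods and stability of viscous shock waves. \emph{Indiana Univ. Math. J.}, 47:741--871, 1998.

\end{thebibliography}
\end{document}
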